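\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{notations}{Notations and conventions}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\sA}{\mathcal A}
\newcommand{\sK}{\mathcal K}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tL}{\widetilde L}
\newcommand{\pel}{\textsc{pel}}

\begin{document}

\title[Hodge structures as Euler characteristics]
{Hodge structures of abelian varieties as Euler characteristics of stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
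We show that the first cohomology of every complex abelian variety is a
rational linear combination of Euler characteristics of algebraic stacks.
For a large class of abelian varieties we prove the same for every Hodge
structure in the cohomology of every power. This answers a form of a question
of Grothendieck for these Hodge structures.
\end{abstract}

\maketitle

\section{Introduction}

Let $K_0(\Var)$ be the Grothendieck ring of complex algebraic varieties, and
let $\sK$ be the Grothendieck ring of polarizable rational Hodge structures.
The \emph{Euler characteristic}
\[
	\chi(X) = \sum_{i,w} (-1)^i \, [\mathrm{Gr}^W_w H^i_c(X,\bQ)]
\]
is a ring homomorphism $K_0(\Var) \to \sK$. It sends the affine line to
$q = [\bQ(-1)]$.

In his letter to Serre of August 16, 1964 \cite{GS}, Grothendieck considered
the analogous homomorphism with values in motives, and asked how far it is from
being bijective. The homomorphism was later constructed by Gillet and Soul\'e
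\cite{GilletSoule}. It is not injective, because it does not distinguish
isogenous abelian varieties (see \cite{Poonen}). Surjectivity would mean that
the pieces cut out of cohomology by correspondences can also be obtained by
adding and subtracting whole varieties. The first case is $H^1(A,\bQ)$ for an
abelian variety $A$. If $A$ is isogenous to the Jacobian of a curve $C$, then
$[H^1(A,\bQ)] = 1 + q - \chi(C)$. A very general abelian variety of dimension
at least $4$, however, is not isogenous to a Jacobian.

We study the question for algebraic stacks, with rational coefficients. Put
\[
	\Lambda = \bQ\bigl[q,\ q^{-1},\ (q^n-1)^{-1} \ (n \geq 1)\bigr].
\]
The ring $\sK$ is a free $\bZ[q,q^{-1}]$-module, so it embeds in
$\sK \otimes_{\bZ[q,q^{-1}]} \Lambda$. We call a Hodge structure
\emph{realizable} if its class is a $\Lambda$-linear combination of Euler
characteristics of varieties. The Grothendieck ring of algebraic stacks of
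finite type with affine stabilizers is obtained from $K_0(\Var)$ by inverting
$[\mathbb A^1]$ and all $[\mathbb A^n]-1$ (Ekedahl \cite{Ekedahl}). Thus a
Hodge structure is realizable exactly when its class is a rational linear
combination of Euler characteristics of such stacks.

We prove that $H^k(A,\bQ)$ is realizable for every abelian variety $A$ and
every $k$ (Theorem~\ref{weightone}). If $A$ is of \pel-type, has no factor of
type III, and the centers of the endomorphism algebras of its simple factors
are abelian over $\bQ$, then \emph{every} Hodge structure in the cohomology of
every power of $A$ is realizable (Theorem~\ref{maintheorem}). Only finite
quotients of abelian varieties are needed. We do not settle Grothendieck's
question in its original form, for varieties and with integer coefficients.
Proposition~\ref{limit} shows that finite quotients of powers of $A$ do not
suffice unless $q+1$ is inverted.

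The closest earlier work concerns the recovery of a polynomial $P$ from its
cyclic resultants $\prod_{\zeta^n=1} P(\zeta)$. Fried \cite{Fried} showed that
they determine a real reciprocal polynomial when none of them vanishes. Hillar
\cite{Hillar} described the polynomials with given nonzero cyclic resultants,
and Kedlaya \cite{Kedlaya} recovered the zeta function of a curve over a finite
field from class numbers. We need the coefficients of $P$ to be
\emph{polynomial} functions of the resultants. We must therefore allow roots of
unity, multiple roots, and first order deformations (Lemma~\ref{dual}). The
passage to a group ring in that lemma follows Hillar.

\begin{notations}
Varieties are defined over $\bC$, and Hodge structures are rational and
polarizable. For an abelian variety $A$, we write $\langle A \rangle$ for the
Tannakian category of Hodge structures generated by $H^1(A,\bQ)$. For a
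$\bZ[q,q^{-1}]$-module $N$ we put
$N_\Lambda = N \otimes_{\bZ[q,q^{-1}]} \Lambda$, and we put
$\Lambda_\bC = \Lambda \otimes_\bQ \bC$.
\end{notations}

\section{Eigenspaces and Finite Quotients}
\label{quotients}

Fix a nonzero abelian variety $A$, and let $G$ be its Mumford--Tate group. It
is a connected reductive group over $\bQ$, and $\langle A \rangle$ is its
category of representations. Let $R$ be the representation ring of $G_\bC$. The
Grothendieck ring of $\langle A \rangle$ is a subring of both $\sK$ and $R$.
The group $\Aut(\bC)$ acts on $R$ by conjugating representations, and fixes
this subring.

Let $Y$ be the character group of a maximal torus of $G_\bC$, written
multiplicatively. Then $R$ is a subring of the domain $\bZ[Y]$, and $q \in Y$.
The elements of $Y$ occurring in a representation, counted with multiplicity,
will be called its \emph{eigencharacters}.

Let $\sA$ be the class of abelian varieties isogenous to abelian subvarieties
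of powers of $A$. Suppose that a finite abelian group $\Gamma$ acts on
$B \in \sA$, and let $\psi$ be a character of $\Gamma$. The $\psi$-eigenspaces
in cohomology define an element
\[
	e(B,\Gamma,\psi) = \sum_i (-1)^i \, [H^i(B,\bC)^{\psi}] \in R.
\]
Let $J \subset R_\Lambda$ be the $\Lambda$-span of all these elements. By the
K\"unneth formula, $J$ is a $\Lambda$-subalgebra.

\begin{lemma}
\label{descent}
Let $V \in \langle A \rangle$. If $[V_\bC] \in J$, then $[V]$ is a
$\Lambda$-linear combination of classes $\chi(B/\Gamma)$, with $B \in \sA$ and
$\Gamma$ finite abelian. In particular, $V$ is realizable.
\end{lemma}

\begin{proof}
An automorphism $\sigma$ of $\bC$ takes $e(B,\Gamma,\psi)$ to
$e(B,\Gamma,\sigma \circ \psi)$. The conjugates of $\psi$ are the characters
with the same kernel as $\psi$. Write $[V_\bC]$ in terms of finitely many of
the generators of $J$, and average over the finite quotient through which
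$\Aut(\bC)$ acts on their characters. This expresses $[V_\bC]$ as a
$\Lambda$-linear combination of sums
\[
	E(B,\Gamma,\Gamma_0) = \sum_{\ker \psi = \Gamma_0} e(B,\Gamma,\psi).
\]
For every subgroup $\Gamma_1$ of $\Gamma$ we have
$H^\star(B/\Gamma_1,\bQ) = H^\star(B,\bQ)^{\Gamma_1}$, and hence
\[
	\chi(B/\Gamma_1) = \sum_{\Gamma_0 \supset \Gamma_1} E(B,\Gamma,\Gamma_0).
\]
By descending induction on $\Gamma_0$, each $E(B,\Gamma,\Gamma_0)$ is an
integral combination of the classes $\chi(B/\Gamma_1)$.
\end{proof}

Now let $B_0 \in \sA$, and let $\gamma$ be an automorphism of the abelian
variety $B_0$ with $\gamma^m = 1$. Put $\omega = e^{2\pi i/m}$. For
$a \in \bZ/m$, let $V_a$ be the $\omega^a$-eigenspace of $\gamma$ on
$H^1(B_0,\bC)$, and put
\begin{equation}
\label{charpoly}
	P_a(t) = \sum_k (-1)^k \Bigl[\bigwedge\nolimits^k V_a\Bigr] t^k
	= \prod_{\alpha} (1 - \alpha t),
\end{equation}
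where $\alpha$ runs over the eigencharacters of $V_a$. A $\gamma$-invariant
polarization gives a perfect pairing $V_a \otimes V_{-a} \to \bC(-1)$. The power
sums $s_a(n) = \sum_\alpha \alpha^n$ therefore satisfy
\begin{equation}
\label{duality}
	s_a(n) = q^n s_{-a}(-n) \qquad (n \in \bZ).
\end{equation}
For positive integers $M$, $n$, and for $b \in \bZ/m$, define
\begin{equation}
\label{resultant}
	F_M(n,b) = \prod_{a \in \bZ/m} \
	\prod_{\substack{\zeta^n = \omega^{ab} \\ \zeta^M \neq 1}} P_a(\zeta).
\end{equation}
The condition $\zeta^M \neq 1$ will allow us to discard factors which vanish
under specialization.

\begin{lemma}
\label{traces}
Each $F_M(n,b)$ belongs to $J \otimes_\bQ \bC$.
\end{lemma}

\begin{proof}
Define an automorphism of finite order of $B_0^n$ by
\[
	\tau(x_1,\dots,x_n) = (\gamma^b x_n, x_1, \dots, x_{n-1}).
\]
On the summand $V_a \otimes \bC^n$ of $H^1(B_0^n,\bC)$ it acts through the
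second factor, with characteristic polynomial $t^n - \omega^{ab}$. Let
$B \in \sA$ be the image of $\tau^M - 1$. Then $H^1(B,\bC)$ is isomorphic to
the sum of those eigenspaces of $\tau$ whose eigenvalue $\zeta$ satisfies
$\zeta^M \neq 1$. Let $\Gamma$ be the group generated by $\tau$. Since
$H^\star(B,\bC)$ is the exterior algebra of $H^1(B,\bC)$, we obtain
\[
	\sum_\psi \psi(\tau) \, e(B,\Gamma,\psi) = F_M(n,b). \qedhere
\]
\end{proof}

\section{Cyclic Resultants}

Let $D = \bC[\varepsilon]/(\varepsilon^2)$, and let $c \in \bC^\times$ be a
number which is not a root of unity. Consider a family
$(P_a)_{a \in \bZ/m}$ of polynomials over $D$, each with constant term $1$ and
invertible leading coefficient. Using companion matrices, write
$P_a(t) = \det(1 - tC_a)$ with $C_a$ invertible. We call the family
\emph{$c$-reciprocal} if
\[
	\Tr C_a^{\,n} = c^n \Tr C_{-a}^{\,-n}
	\qquad (a \in \bZ/m,\ n \in \bZ).
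\]
Formula \eqref{resultant} attaches elements $F_M(n,b) \in D$ to such a family.

\begin{lemma}
\label{dual}
Two $c$-reciprocal families $(P_a)$ and $(P'_a)$ with the same $F_M(n,b)$ for
all $M$, $n$, $b$ are equal.
\end{lemma}

\begin{proof}
The generalized eigenspaces of $C_a$, regarded as a $\bC$-linear map, are
direct summands of a free $D$-module, so they are free. For
$x = (\alpha,a) \in \bC^\times \times \bZ/m$, write $\alpha U_x$ for the
restriction of $C_a$ to its generalized $\alpha$-eigenspace. Since $U_x$ is
unipotent, the entries of $U_x^n$ are polynomials in $n \in \bZ$. Define $U'_x$
in the same way from $(P'_a)$, and put
\[
	\delta_x(n) = \Tr U_x^n - \Tr (U'_x)^n \in D[n].
\]
Let $\Sigma$ be the finite set of $x$ for which one of the two eigenspaces is
nonzero. Then $\delta_x = 0$ outside $\Sigma$. By Newton's identities, it is
enough to prove that every $\delta_x$ is zero.

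We write the group $\bC^\times \times \bZ/m$ multiplicatively, and put
$z = (c,0)$. Distinct exponential functions are linearly independent over the
polynomials, so reciprocity gives
\begin{equation}
\label{first}
	\delta_x(n) = \delta_{zx^{-1}}(-n) \qquad \text{for all } x.
\end{equation}
We shall deduce from the equality of the resultants that
\begin{equation}
\label{second}
	\delta_x(n) = -\delta_{x^{-1}}(-n)
	\qquad \text{for all $x$ of infinite order.}
\end{equation}

The first coordinates of the elements of $\Sigma$ generate a finitely generated
subgroup of $\bC^\times$. Let $M$ be the order of its torsion subgroup, and let
$\Delta$ be its product with $\bZ/m$. The torsion subgroup of $\Delta$ is
$\Delta_0 = \mu_M \times \bZ/m$. We regard $x = (\alpha,a) \in \Delta$ as the
function $x(n,b) = \alpha^n \omega^{ab}$.

Fix $b$ and the residue class of $n$ modulo $M$. Then the polynomial
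\[
	g_a(t) = \prod_{\zeta^n = \omega^{ab},\ \zeta^M = 1} (1 - \zeta t)
\]
does not depend on $n$. With $f_a(t) = (1 - \omega^{ab} t^n)/g_a(t)$, we have
\[
	F_M(n,b) = \prod_{x = (\alpha,a) \in \Sigma} \det f_a(\alpha U_x).
\]
If $\alpha \notin \mu_M$, then $\det g_a(\alpha U_x)$ is a unit of $D$. If
$\alpha \in \mu_M$, then $f_a(\alpha) \neq 0$. In this case $\alpha^n$ is
constant on our residue class, so each Taylor coefficient of $f_a$ at $\alpha$
is a polynomial in $n$. It follows that
\begin{equation}
\label{product}
	F_M(n,b) = h(n,b) \prod_{x \in \Sigma \setminus \Delta_0}
	\det \bigl(1 - x(n,b)\, U_x^n \bigr),
\end{equation}
where $h$ takes values in $D^\times$, and is a polynomial in $n$ for each $b$
and each residue class modulo $M$.

The functions $x \in \Delta$ are linearly independent over $D[n]$ on the set of
pairs $(n,b)$ with $n \geq 1$. The group $\Delta_0$ is the character group of
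$\bZ/M \times \bZ/m$. Thus $h$ belongs to the group ring $D[n][\Delta_0]$, and
it becomes a unit when $D[n]$ is enlarged to $D \otimes_\bC \bC(n)$. The right
side of \eqref{product} is now an element of the group ring
\[
	\Omega = \bigl(D \otimes_\bC \bC(n)\bigr)[\Delta],
\]
and it is the same element for both families.

Choose a homomorphism $\ell \colon \Delta \to \bZ$ which does not vanish at any
element of $\Sigma \setminus \Delta_0$. It defines a grading of $\Omega$, in
which $h$ has degree zero. If $\ell(x) < 0$, write
\[
	\det(1 - xU_x^n) = \det(-xU_x^n) \, \det(1 - x^{-1}U_x^{-n}).
\]
This exhibits \eqref{product} as the product of a homogeneous unit and an
element of the form $1 + (\text{terms of positive degree})$. The first factor
is the lowest homogeneous component of the product, so the factorization is
unique. Take the logarithm of the second factor in the completion of $\Omega$,
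and compare the two families. The result is
\[
	\sum_{\ell(x) > 0} \ \sum_{k \geq 1} \frac{r_x(kn)}{k} \, x^k = 0,
	\qquad \text{where } r_x(n) = \delta_x(n) + \delta_{x^{-1}}(-n).
\]
If some $r_x$ in this sum were nonzero, we could choose one with $\ell(x)$
minimal. The coefficient of $x$ in the sum would then be $r_x(n)$, which is a
contradiction. Since $r_{x^{-1}}(n) = r_x(-n)$, and $r_x = 0$ unless $x$ or
$x^{-1}$ lies in $\Sigma$, this proves \eqref{second}.

Together, \eqref{first} and \eqref{second} give $\delta_x = -\delta_{zx}$
whenever $x$ has infinite order. As $z$ has infinite order and $\Sigma$ is
finite, we conclude that $\delta_x = 0$ if all the elements $z^j x$ with
$j \geq 0$ have infinite order. Otherwise $z^k x$ has finite order for some
$k \geq 0$. Then all the elements
\[
	z^j (zx^{-1}) = z^{j+k+1} (z^k x)^{-1} \qquad (j \geq 0)
\]
have infinite order. Hence $\delta_{zx^{-1}} = 0$, and $\delta_x = 0$ by
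\eqref{first}.
\end{proof}

\begin{proposition}
\label{eigenspaces}
In the situation of \eqref{charpoly}, the class $[\bigwedge^k V_a]$ belongs to
$J$ for all $a$ and $k$.
\end{proposition}

\begin{proof}
Inside the domain $\bZ[Y]_\Lambda \otimes_\bQ \bC$, let $S$ be the
$\Lambda_\bC$-algebra generated by the coefficients of the $P_a$. Let
$S_0 \subset S$ be the $\Lambda_\bC$-algebra generated by the $F_M(n,b)$. We
prove that $S_0 = S$. This suffices by Lemma~\ref{traces}, since
$(J \otimes_\bQ \bC) \cap R_\Lambda = J$.

We first show that $S$ is finite over $S_0$. Let $v$ be a valuation of the
fraction field of $\bC[Y]$ which is nonnegative on $S_0$. It is trivial on
$\bC^\times$. Let $\alpha$ be an eigencharacter of $H^1(B_0,\bC)$, and $\zeta$
a root of unity. Then
\[
	v(1 - \zeta\alpha) = \min(0, v(\alpha)),
\]
except that when $v(\alpha) = 0$ this may fail for one value of $\zeta$. Choose
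$M$ so that all the exceptional values of $\zeta$ lie in $\mu_M$. Then
\[
	0 \leq v\bigl(F_M(2M,0)\bigr) = M \sum_\alpha \min(0,v(\alpha)),
\]
so $v(\alpha) \geq 0$ for all $\alpha$. Hence every $\alpha$ is integral over
$S_0$, and $S$ is a finite $S_0$-module.

Let $\mathfrak m$ be a maximal ideal of $S_0$. Its residue field has at most
countable dimension over $\bC$, so it equals $\bC$. The image $c$ of $q$ is
neither zero nor a root of unity, by the definition of $\Lambda$. The product
of the leading coefficients of $P_a$ and $P_{-a}$ is a power of $q$, so these
coefficients are units in $S$. By \eqref{duality}, any $\bC$-algebra
homomorphism $S/\mathfrak m S \to D$ takes $(P_a)$ to a $c$-reciprocal family.
The resultants of this family are determined by $\mathfrak m$. By
Lemma~\ref{dual} there is at most one such homomorphism.

The finite dimensional algebra $S/\mathfrak m S$ therefore has at most one
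maximal ideal, and the tangent space there is zero. So its dimension is at
most one. Thus $S = S_0 + \mathfrak m S$ for every $\mathfrak m$, and
Nakayama's lemma gives $S = S_0$.
\end{proof}

\section{Hodge Structures on Abelian Varieties}

\begin{theorem}
\label{weightone}
For every abelian variety $A$ and every $k$, the Hodge structure $H^k(A,\bQ)$
is realizable. In particular, every Hodge structure of type
$\{(1,0),(0,1)\}$ is realizable.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{eigenspaces} with $B_0 = A$ and $m = 1$, and then
Lemma~\ref{descent}. The last assertion follows from Riemann's theorem.
\end{proof}

\begin{remark}
For an abelian surface the formula is
\[
	[H^1(A,\bQ)] = \frac{\chi(A/\{\pm 1\}) - \chi(A)}{1+q}.
\]
In any dimension $g$, the proof uses only quotients $(A \otimes N)/\Gamma$,
where $\Gamma$ acts on a lattice $N$. For a very general $A$ it gives an
identity between representations of $GSp_{2g}$. A single formula therefore
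serves for all abelian varieties of dimension $g$.
\end{remark}

We recall the structure of the Lefschetz group $L(A)$, the centralizer of
$\End(A)$ in the symplectic group of a polarization
\cite[\S\S 1--2]{Milne}. Let $A_1,\dots,A_r$ be the simple factors of $A$ up to
isogeny. Let $E_j$ be the center of $\End(A_j) \otimes \bQ$, and let $d_j^2$ be
the dimension of this algebra over $E_j$. For an embedding
$\sigma \colon E_j \to \bC$, there is a representation $W_\sigma$ of
$L(A)_\bC$ with
\[
	H^1(A_j,\bQ) \otimes_{E_j,\sigma} \bC \cong W_\sigma^{\oplus d_j}.
\]
The group $L(A)_\bC$ is a product, with one factor for each $j$ and each pair
$\{\sigma,\bar\sigma\}$. According to the type of $A_j$ in Albert's
classification, the factor is as follows:
\begin{description}
	\item[types I and II] the symplectic group $Sp(W_\sigma)$;
	\item[type III] the orthogonal group $O(W_\sigma)$, with $\dim W_\sigma$
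		even;
	\item[type IV] the group $GL(W_\sigma)$, which acts on $W_{\bar\sigma}$ by
		the dual representation.
\end{description}
Let $\tL$ be the group generated by the identity component $L(A)^0$ and the
homotheties. It contains $G$. The character $q$ extends to $\tL$; it is trivial
on $L(A)^0$, and takes the homothety $t$ to $t^2$. Following \cite{Abdulali},
we call $A$ of \emph{\pel-type} when $G$ and $\tL$ have the same derived group.

\begin{theorem}
\label{maintheorem}
Let $A$ be an abelian variety for which each $E_j$ is an abelian extension of
$\bQ$.
\begin{enumerate}
\item
	Every $L(A)$-submodule of $H^n(A^s,\bQ)$ is realizable, for all $n$
	and $s$.
\item
	If $A$ is of \pel-type and has no factor of type \textup{III}, then every
	Hodge structure in $\langle A \rangle$ is realizable.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Kronecker--Weber theorem, $E_j$ is contained in a cyclotomic field
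$\bQ(\mu_m)$. Choose an abelian variety $B_0$ with an action of $\bZ[\mu_m]$ in
the isogeny class $A_j \otimes_{E_j} \bQ(\mu_m)$. It belongs to $\sA$. The
nonzero eigenspaces of a generator of $\mu_m$ on $H^1(B_0,\bC)$ are the
representations $W_\sigma^{\oplus d_j}$, and each embedding $\sigma$ of $E_j$
occurs. By Proposition~\ref{eigenspaces}, the positive power sums of their
eigencharacters lie in $J$. Dividing by $d_j$ and using Newton's identities, we
find that
\begin{equation}
\label{generators}
	\Bigl[\bigwedge\nolimits^k W_\sigma\Bigr] \in J
	\qquad \text{for all $k$ and $\sigma$.}
\end{equation}

Let $T_0$ be a maximal torus of $L(A)^0_\bC$, with its standard coordinates.
Let $U$ be a representation of $\tL_\bC$ on which the homothety $t$ acts as
$t^n$. Assume that the character of $U$ on $T_0$ is unchanged when any one
coordinate in an orthogonal factor is inverted. We claim that $[U] \in J$.

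Indeed, this character is invariant under permutations of the coordinates in
each factor. It is also invariant under inversion of coordinates in each
symplectic or orthogonal factor. It is therefore a polynomial in the characters
of the $\bigwedge^k W_\sigma$. Give $\bigwedge^k W_\sigma$ the degree $k$. The
element $-1$ of $T_0$ acts on $U$ as $(-1)^n$, so we may discard the monomials
whose degree $d$ is not congruent to $n$ modulo $2$. Multiply each remaining
monomial by $q^{(n-d)/2}$. The resulting identity of characters holds on the
maximal torus of $\tL_\bC$ generated by $T_0$ and the homotheties, and hence on
$\tL_\bC$. Restricting it to $G_\bC$ and using \eqref{generators} proves the
claim.

In the situation of (1), the complexified submodule is stable under the full
orthogonal groups. So the claim applies to it, and Lemma~\ref{descent} finishes
the proof.

For (2) we treat the derived group and the center separately, as in
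\cite[proof of Theorem~11]{Abdulali}. Let $U$ be an irreducible representation
of $G_\bC$. Write $G'$ for the common derived group of $G_\bC$ and $\tL_\bC$,
and $Z$, $\widetilde Z$ for their respective centers. Since
$\tL_\bC = G' \widetilde Z$, we have
$G' \cap \widetilde Z \subset Z \subset \widetilde Z$. The central character of
$U$ extends to the diagonalizable group $\widetilde Z$, and so $U$ extends to
an irreducible representation of $\tL_\bC$. There are no orthogonal factors, so
the claim gives $[U] \in J$. Thus $J = R_\Lambda$, and Lemma~\ref{descent}
applies to every object of $\langle A \rangle$.
\end{proof}

\section{Grothendieck's Question}

We first list some familiar varieties to which these results apply.

\begin{theorem}
Each cohomology group of a smooth projective surface is realizable. Moreover,
every Hodge structure in the cohomology of every power of $A$ is realizable if
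$A$ is one of the following:
\begin{enumerate}
\item
	a very general polarized abelian variety;
\item
	a product of elliptic curves;
\item
	a simple abelian variety of prime dimension whose endomorphism algebra is
	$\bQ$ or an imaginary quadratic field;
\item
	a very general abelian variety of Weil type of dimension at least $4$, for
	any imaginary quadratic field;
\item
	a product of simple abelian varieties of CM-type whose CM-fields are abelian
	over $\bQ$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a connected surface $X$, the Hodge structures $H^1(X,\bQ)$ and
$H^3(X,\bQ) \cong H^1(X,\bQ)(-1)$ are realizable by Theorem~\ref{weightone}.
So is $H^2(X,\bQ)$, because
\[
	[H^2(X,\bQ)] = \chi(X) - 1 - q^2 + (1+q)\,[H^1(X,\bQ)].
\]

In each of the five cases the fields $E_j$ are abelian, and there is no factor
of type III. The Hodge group equals the Lefschetz group in case (1), in case
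(2) by \cite[\S 3]{MoonenZarhin}, and in case (3) by \cite{Ribet}. In case (4)
the Hodge group is the special unitary group and the Lefschetz group is the
unitary group \cite{Weil}. In case (5) both groups are tori. Thus $A$ is always
of \pel-type, and Theorem~\ref{maintheorem} applies.
\end{proof}

For arbitrary varieties we can separate the cohomological degrees only by
allowing arbitrary denominators. The ring $\sK$ is a domain, being a union of
representation rings of connected reductive groups.

\begin{proposition}
For every smooth projective variety $X$ and every $i$, the class
$[H^i(X,\bQ)]$ is a quotient of two elements of $\chi(K_0(\Var))$.
\end{proposition}

\begin{proof}
Let $K$ be the fraction field of $\chi(K_0(\Var))$, and put
$Q_i(t) = \sum_k (-1)^k [\bigwedge^k H^i(X,\bQ)] \, t^k$. By the K\"unneth
formula,
\[
	\sum_{n \geq 0} \chi(\Sym^n X) \, t^n =
	\frac{\prod_{i \text{ odd}} Q_i(t)}{\prod_{i \text{ even}} Q_i(t)}.
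\]
Hodge structures of different weights have no eigencharacter in common, so this
fraction is in lowest terms. A power series over $K$ which is rational over an
extension of $K$ is rational over $K$. Hence the numerator and denominator,
which have constant term $1$, have coefficients in $K$. In particular the
classes of the total even cohomology and the total odd cohomology lie in $K$.

Now use induction on $d = \dim X$. By the weak and hard Lefschetz theorems and
the induction hypothesis, $[H^i(X,\bQ)] \in K$ for $|i-d| \geq 2$. The
remaining contributions are $[H^d(X,\bQ)]$ in one parity and
$(1+q)[H^{d-1}(X,\bQ)]$ in the other. So these also lie in $K$.
\end{proof}

Finally we show that, for the varieties used in this paper, a denominator
vanishing at $q = -1$ cannot be avoided.

\begin{proposition}
\label{limit}
Let $A$ have Mumford--Tate group $GSp_{2g}$, with $g \geq 2$, and let
$f \in \bQ[q]$ satisfy $f(-1) \neq 0$. Then $f(q)[H^1(A,\bQ)]$ is not a
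$\bQ[q,q^{-1}]$-linear combination of classes $\chi(B/\Gamma)$, where $B$ is
isogenous to a power of $A$, and $\Gamma$ is any finite group acting on the
variety $B$.
\end{proposition}

\begin{proof}
The maximal torus has coordinates $\alpha_1,\dots,\alpha_g,q$, and the
eigencharacters of $H^1(A,\bC)$ are the $\alpha_i$ and the $q/\alpha_i$. An
element of $\Gamma$ acts on $H^1(B,\bQ) \cong H^1(A,\bQ) \otimes \bQ^s$ through
a rational matrix of finite order. Averaging over $\Gamma$, we see that
$\chi(B/\Gamma)$ is a polynomial with rational coefficients in the elements
\[
	N_d = \prod_{i=1}^g \Phi_d(\alpha_i) \, \Phi_d(q/\alpha_i),
\]
where $\Phi_d$ is the cyclotomic polynomial of degree $\varphi(d)$. When
$q = -1$, the $i$-th factor is
$\pm \alpha_i^{-\varphi(d)} \Phi_d(\alpha_i) \Phi_d(-\alpha_i)$, with a sign
depending only on $d$. So every $N_d$ is then unchanged if both $\alpha_1$ and
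$\alpha_2$ are replaced by their negatives. The function
$f(-1) \sum_i (\alpha_i - \alpha_i^{-1})$ does not have this property.
\end{proof}

\end{document}
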